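\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\H{\mathbb{H}}\def\L{\mathbb{L}}
\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\S{\mathbb{S}}
\def\Ac{\mathcal{A}}\def\Cc{\mathcal{C}}\def\Ec{\mathcal{E}}\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}\def\Ic{\mathcal{I}}\def\Lc{\mathcal{L}}\def\Cf{\mathfrak{C}}
\def\UA{\mathrm{U_A}}\def\UP{\mathrm{U_P}}\def\VA{\mathrm{V}^{\mathrm{A}}}
\def\VP{\mathrm{V}^{\mathrm{P}}}\def\G{\mathrm{G}}
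\def\d{\mathrm{d}}\def\eps{\varepsilon}\def\1{\mathbf{1}}

\title{Time-inconsistent contract theory without dynamic programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez and Possama\"i reduce the moral hazard problem with a sophisticated time-inconsistent agent to the control of a forward Volterra equation under a target constraint. We derive this reduction from a first-order expansion of the agent's gain from a short deviation. The argument uses the basic estimate for Lipschitz backward equations, and needs neither a dynamic programming principle nor the theory of Volterra equations. It also shows that the printed statement must be amended in two places: under its assumptions, an equilibrium that is uniform in the sample path may fail to exist, and equilibria need not be unique. We give a counterexample for each point. With these two amendments, we prove the theorem under its original assumptions. Under one further assumption, we prove it as printed.
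\end{abstract}

This paper concerns a principal who pays an agent for an effort she cannot observe. The agent's preferences change with the date at which he evaluates them. He is sophisticated in the sense of Strotz \cite{strotz}: he foresees these changes, and follows a plan from which none of his future selves wishes to depart. The principal must therefore know which plans a given contract induces.

\medskip
For a time-consistent agent, the continuous-time theory goes back to Holmstr\"om and Milgrom \cite{hm}. Its present form is due to Sannikov \cite{sannikov} and to Cvitani\'c, Possama\"i, and Touzi \cite{cpt}. The agent's value solves a backward stochastic differential equation (BSDE for short). Read forwards, this equation parametrises the contracts by an initial value and a sensitivity to the output.

\medskip
Hern\'andez and Possama\"i \cite[Theorem 3.9]{hp} extended this parametrisation to sophisticated agents.\footnote{All references to \cite{hp} are to its arXiv version.} Building on \cite{hpme}, they first establish an extended dynamic programming principle. They turn it into a system of three families of BSDEs, for which they give necessity and verification theorems. They then identify the system with a backward stochastic Volterra integral equation (BSVIE) through \cite{hpuni}, and study a forward Volterra equation and its derivative. We know of no other proof of their theorem. Possama\"i and Talbi \cite{pt} take the reduction as a starting point, and Possama\"i and Rodriguez Polo \cite{pr} follow the dynamic programming route for state-dependent preferences.

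\medskip
A second line of work describes equilibria by spike variations. Hu, Jin, and Zhou \cite{hjz} obtained a necessary and sufficient condition in the linear--quadratic case from an expansion and Lebesgue's differentiation theorem. Hamaguchi \cite{hamaguchi} treated recursive costs in the strong formulation. Like \cite{hpme}, he defines the diagonal of a two-parameter process by differentiating in the parameter. We borrow both ideas. On uniqueness, Lei and Pun \cite{lp} pointed out that the differentiated generator of a BSVIE is in general not Lipschitz-continuous, and obtained well-posedness for bounded, Malliavin-differentiable data.

\subsection*{Our results}

In the weak formulation, a deviation does not move the state process. It only changes the generator of one scalar BSDE on a short interval, so no adjoint equation is needed. The gain is the integral of the change in the generator, up to an error of higher order (Lemma \ref{lem:gain}). This one estimate yields both necessity and sufficiency of maximising the Hamiltonian. The reduction then amounts to reading the same equation in two directions.

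\medskip
We do not prove \cite[Theorem 3.9]{hp} word for word under its printed assumptions, because in that form it is false. What we prove is the following.
\begin{enumerate}
\item Under the assumptions of \cite{hp}, the principal's Volterra controls are in bijection with the pairs formed by a contract and an acceptable equilibrium. The equality of the two classes of contracts and the formula for the principal's value follow (Theorem \ref{thm:main}$(i)$--$(ii)$). Two definitions are amended. The length of a negligible deviation may depend on the sample path, and a contract may have several equilibria, among which the principal selects.

\item Neither amendment can be dropped. With a deterministic length, both parts of the printed theorem can fail (Proposition \ref{prop:ex1}). With either kind of length, a contract can have two equilibria (Proposition \ref{prop:ex2}).

\item Under Assumption \ref{ass:extra}, the amendments make no difference, and the printed theorem holds (Theorem \ref{thm:main}$(iii)$).
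\end{enumerate}

Section \ref{sec:problem} sets up the model. Section \ref{sec:general} states and proves the theorem, and Section \ref{sec:examples} presents the counterexamples, which play no role in that proof. Three arguments are deferred to the Appendix. No result of \cite{hpuni,hpme,hp} is used.

\medskip
{\small\textbf{Notations:} $\E_t$ is the conditional expectation under $\P$ given $\Fc_t$. The letter $C$ denotes a deterministic constant that may change from line to line, and never depends on time variables or actions. Actions and integrands that agree $\d t\otimes\d\P$--a.e.\ are identified, and are taken predictable. We set $\sup\emptyset=\infty-\infty=-\infty$.}

\section{Problem statement}\label{sec:problem}

\subsection{Controlled state equation}

The setting is that of \cite{hp}. Let $X$ be the canonical process on $\Omega:=C([0,T],\R^n)$. Under $\P$ it is a martingale with $\d\langle X\rangle_t=\sigma_t\sigma_t^\top\d t$, for a bounded non-anticipative $\R^{n\times d}$-valued functional $\sigma$. The augmented filtration $\F$ of $X$ is right-continuous, $\Fc_0$ is trivial, and every martingale is a stochastic integral with respect to $X$.

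\medskip
The set $\Ac$ of actions consists of the predictable processes with values in a compact subset $A$ of a Euclidean space. An action $\alpha$ changes the drift of $X$ through a Girsanov transformation. As in \cite{hp}, this is taken to define a probability measure $\P^\alpha$ equivalent to $\P$. The form of $\P^\alpha$ will not matter.

\medskip
We write $\Lc^2:=L^2(\Fc_T,\P)$, and $\L^2$ for the predictable processes in $L^2(\d t\otimes\d\P)$. The space $\S^2$ consists of the continuous adapted $Y$ with $\sup_t|Y_t|\in\Lc^2$, and $\H^2$ of the predictable $Z$ with $\sigma^\top Z\in\L^2$. To a pair $(Y,Z)$ we attach the process
\[
\Theta:=(Y,\sigma^\top Z),
\]
with matching superscripts and primes.

\medskip
We use the following standard facts, see \cite[Section 2]{epq} or \cite[Chapter 4]{zhang}. A BSDE with terminal value in $\Lc^2$, whose generator is uniformly Lipschitz-continuous in $\Theta$ and belongs to $\L^2$ at $\Theta=0$, has a unique solution in $\S^2\times\H^2$. Next, let $(Y,Z)\in\S^2\times\H^2$ satisfy $\d Y_r=-g_r\d r+Z_r\cdot\d X_r$, with $|g|\le f+L|\Theta|$ and $f\ge0$. Then, for a constant $C$ depending only on $(L,T)$,
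\begin{gather}
\E_t\bigg[\sup_{r\in[t,u]}|Y_r|^2+\int_t^u|\Theta_r|^2\d r\bigg]\le C\,\E_t\bigg[|Y_u|^2+\bigg(\int_t^uf_r\d r\bigg)^2\bigg],\quad 0\le t\le u\le T,\label{eq:back}\\
\|Y\|_{\S^2}\le C\big(|Y_0|+\|Z\|_{\H^2}+\|f\|_{\L^2}\big).\label{eq:forw}
\end{gather}
The first inequality is the usual \emph{a priori} estimate. The second follows from Doob's and Gronwall's inequalities.

\subsection{The agent's problem}

The agent's self at date $s$ is described by a terminal utility $\UA(s,\mathrm{x})$ and a generator $h_r(s,X,y,z,p,a)$. Both are jointly measurable, and $h$ is progressively measurable in $(r,X)$. Here $p$ is the running payment and $a$ is the effort.

\begin{assumption}[{\cite[Assumption 1.2]{hp}}]\label{ass:data}
\begin{enumerate}
\item For every $s$, the map $\UA(s,\cdot)$ has an inverse $\UA^{(-1)}(s,\cdot)$, defined on its range.
\item The maps $s\longmapsto\UA(s,\mathrm{x})$ and $(s,y,z)\longmapsto h_r(s,X,y,z,p,a)$ are continuously differentiable.
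\item Both $h$ and $\partial_sh$ are Lipschitz-continuous in $(y,\sigma_r^\top z,a)$, with a constant $L$ independent of the other arguments.
\end{enumerate}
\end{assumption}

By $(iii)$, $h$ depends on $(y,z)$ only through $\theta=(y,\sigma_r^\top z)$. We extend it to all $\theta\in\R^{1+d}$ by projecting orthogonally onto $\R\times\mathrm{range}(\sigma_r^\top)$. Once a payment process $\pi$ is fixed, we omit $(X,\pi_r)$ and write $h_r(s,\theta,a)$. The gradient in $\theta$ is denoted by $Dh$, so that $|Dh|\le L$.

\medskip
Fix $a_0\in A$. A \emph{contract} is a pair $\Cc=(\pi,\xi)\in\Pi\times\Xi$, where
\begin{itemize}
\item $\Pi$ is the set of real predictable $\pi$ for which $h_\cdot(s,0,a_0)$ and $\partial_sh_\cdot(s,0,a_0)$ are continuous in $s$ with values in $\L^2$;
\item $\Xi$ is the set of real $\Fc_T$-measurable $\xi$ for which $\UA(s,\xi)$ and $\partial_s\UA(s,\xi)$ are continuous in $s$ with values in $\Lc^2$.
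\end{itemize}
Equivalently, $\xi\in\Xi$ if and only if $s\longmapsto\UA(s,\xi)\in\Lc^2$ is of class $C^1$. Indeed, one implication is the fundamental theorem of calculus, and the other holds because the pointwise and $\Lc^2$ limits of the difference quotients agree.

\medskip
Given $\Cc$ and $\alpha\in\Ac$, let $(Y^s,Z^s)\in\S^2\times\H^2$ solve, for each $s\in[0,T]$,
\begin{equation}\label{eq:dyn}
\d Y^s_r=-h_r(s,\Theta^s_r,\alpha_r)\d r+Z^s_r\cdot\d X_r,
\end{equation}
with $Y^s_T=\UA(s,\xi)$. We call $(Y^s,Z^s)_{s\in[0,T]}$ the \emph{reward family} of $(\Cc,\alpha)$. The agent's value at date $t$ is $\VA_t(\Cc,\alpha):=Y^t_t$. For $\beta\in\Ac$ and $0\le t<t+\ell\le T$, his gain from using $\beta$ during a time $\ell$ is
\[
\G_{t,\ell}(\beta,\alpha):=\VA_t\big(\Cc,\beta\1_{[0,t+\ell)}+\alpha\1_{[t+\ell,T]}\big)-\VA_t(\Cc,\alpha).
\]

\begin{definition}\label{def:eq}
An action $\alpha$ is an \emph{equilibrium} for $\Cc$, written $\alpha\in\Ec(\Cc)$, if for every $\eps>0$ there is a random variable $\ell_\eps>0$ such that, for all $(\beta,t,\ell)$,
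\[
\G_{t,\ell}(\beta,\alpha)\le\eps\ell,\quad\P\text{\rm--a.s.\ on }\{\ell<\ell_\eps\}.
\]
The equilibrium is \emph{uniform} if every $\ell_\eps$ can be chosen deterministic.
\end{definition}

\begin{remark}
The equilibria of {\rm\cite[Definition 1.4]{hp}} are the uniform ones. There, the exceptional set is also required not to depend on $t$. This presupposes a choice of version of $t\longmapsto\G_{t,\ell}(\beta,\alpha)$, and it is automatic for a separable version.
\end{remark}

\subsection{The principal's problem}

An equilibrium $\alpha$ is \emph{acceptable} if $\VA_0(\Cc,\alpha)\ge R_0$, the reservation utility. The principal's reward is
\[
\mathrm{J}(\Cc,\alpha):=\E^{\P^\alpha}\bigg[\UP(X,\xi)+\int_0^Tu^{\rm p}_r(X,\pi_r,\alpha_r)\d r\bigg],
\]
for given measurable $\UP$ and $u^{\rm p}$. Let $\Cf$ be the set of contracts with an acceptable equilibrium. Ties are broken in the principal's favour, as in \cite{cpt}, so her value is
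\[
\VP:=\sup\big\{\mathrm{J}(\Cc,\alpha):\Cc\in\Cf,\ \alpha\in\Ec(\Cc)\text{ acceptable}\big\}.
\]
The admissible class of \cite{hp} is the subset $\Cf_{\rm u}\subseteq\Cf$ of contracts with exactly one uniform equilibrium, which must be acceptable. The value considered there, which we denote by $\VP_{\rm u}$, is the supremum over $\Cf_{\rm u}$ of the reward at that equilibrium.

\section{The second-best problem: general scenario}\label{sec:general}

\subsection{Hamiltonian and diagonal process}

\begin{assumption}[{\cite[Assumption 3.2]{hp}}]\label{ass:max}
The map $a\longmapsto h_r(r,\theta,a)$ has a unique maximiser $a^\star_r(\theta)$ in $A$. It is measurable in $(r,X,\theta,p)$, and uniformly Lipschitz-continuous in $\theta$.
\end{assumption}

Assumptions \ref{ass:data} and \ref{ass:max} are in force throughout this section. Our first lemma says that smoothness in $s$ can be read at either end of \eqref{eq:dyn}. It is a two-sided form of the classical differentiability of BSDEs in a parameter, see \cite{epq,hamaguchi}, and is proved in Appendix \ref{app:reg}.

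\begin{lemma}\label{lem:reg}
Fix $(\pi,\alpha)\in\Pi\times\Ac$, and let $(Y^s,Z^s)\in\S^2\times\H^2$ satisfy \eqref{eq:dyn} for every $s$. Then $s\longmapsto Y^s_T\in\Lc^2$ is $C^1$ if and only if $s\longmapsto(Y^s_0,Z^s)\in\R\times\H^2$ is $C^1$. In that case, $s\longmapsto(Y^s,Z^s)\in\S^2\times\H^2$ is $C^1$, and its derivative satisfies
\begin{equation}\label{eq:der}
\d\,\partial Y^s_r=-\big(\partial_sh_r(s,\Theta^s_r,\alpha_r)+Dh_r(s,\Theta^s_r,\alpha_r)\cdot\partial\Theta^s_r\big)\d r+\partial Z^s_r\cdot\d X_r.
\end{equation}
\end{lemma}

The lemma applies to every reward family. For a $C^1$ family, we choose a jointly measurable version of the derivative and work with the version
\begin{equation}\label{eq:diag}
\Theta^s_r=\Theta^0_r+\int_0^s\partial\Theta^u_r\,\d u.
\end{equation}
Setting $s=r$ defines the diagonal $\Theta^r_r=(Y^r_r,\sigma_r^\top Z^r_r)$, as in \cite{hamaguchi,hp}.

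\subsection{Characterising equilibria}

Fix a contract $\Cc$ and an action $\alpha$, with reward family $(Y^s,Z^s)_{s\in[0,T]}$. For $\beta\in\Ac$, set
\[
\Delta^s_r:=h_r(s,\Theta^s_r,\beta_r)-h_r(s,\Theta^s_r,\alpha_r).
\]
Since $A$ is bounded, $|\Delta^s_r|\le C$.

\begin{lemma}\label{lem:gain}
For a constant $C$ depending only on $L$, $T$ and the diameter of $A$, we have, $\P$--a.s.,
\begin{align}
\bigg|\G_{t,\ell}(\beta,\alpha)-\E_t\bigg[\int_t^{t+\ell}\Delta^t_r\d r\bigg]\bigg|&\le C\ell^{3/2},\label{eq:gain1}\\
\bigg|\G_{t,\ell}(\beta,\alpha)-\E_t\bigg[\int_t^{t+\ell}\Delta^r_r\d r\bigg]\bigg|&\le C\ell^{3/2}+C\,\E_t\bigg[\iint_{[t,t+\ell]^2}|\partial\Theta^u_r|\,\d u\,\d r\bigg].\label{eq:gain2}
\end{align}
\end{lemma}

\begin{proof}
Let $(Y',Z')$ be the member $s=t$ of the reward family of the deviating action. By uniqueness for BSDEs, $Y'_{t+\ell}=Y^t_{t+\ell}$. On $[t,t+\ell]$, the difference $Y'-Y^t$ has the generator
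\[
g_r:=h_r(t,\Theta'_r,\beta_r)-h_r(t,\Theta^t_r,\alpha_r),\qquad\text{with }|g_r-\Delta^t_r|\le L|\Theta'_r-\Theta^t_r|.
\]
As $\Delta$ is bounded, \eqref{eq:back} gives $\E_t\big[\int_t^{t+\ell}|\Theta'_r-\Theta^t_r|^2\d r\big]\le C\ell^2$. Since $\G_{t,\ell}(\beta,\alpha)=\E_t\big[\int_t^{t+\ell}g_r\d r\big]$, the Cauchy--Schwarz inequality yields \eqref{eq:gain1}.

\medskip
Next, $\partial_sh$ is Lipschitz-continuous in $a$, and $h$ is Lipschitz-continuous in $\theta$. Hence, for $r\ge t$,
\begin{equation}\label{eq:shift}
|\Delta^t_r-\Delta^r_r|\le C(r-t)+2L|\Theta^t_r-\Theta^r_r|.
\end{equation}
Together with \eqref{eq:diag} and \eqref{eq:gain1}, this gives \eqref{eq:gain2}.
\end{proof}

\begin{proposition}\label{prop:char}
The following are equivalent:
\begin{enumerate}
\item $\alpha\in\Ec(\Cc)$;
\item for all $\beta\in\Ac$ and $t<T$, $\limsup_{k\to\infty}k\,\G_{t,1/k}(\beta,\alpha)\le0$, $\P$--a.s.;
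\item $\alpha_r=a^\star_r(\Theta^r_r)$, $\d r\otimes\d\P$--a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
For integers $k\ge1$, set
\[
\rho_k:=\bigg(\iint_{[0,T]^2}\1_{\{|u-r|\le1/k\}}|\partial\Theta^u_r|^2\d u\,\d r\bigg)^{1/2},\qquad\delta_k:=k^{-1/2}+\sup_{t\in[0,T]}\E_t[\rho_k].
\]
The sequence $\rho_k$ decreases to $0$ in $\Lc^2$. By Doob's inequality so does $\delta_k$, and by monotonicity $\delta_k\to0$ almost surely. The Cauchy--Schwarz inequality on the square $[t,t+\ell]^2$ turns \eqref{eq:gain2} into
\begin{equation}\label{eq:gain3}
\bigg|\G_{t,\ell}(\beta,\alpha)-\E_t\bigg[\int_t^{t+\ell}\Delta^r_r\d r\bigg]\bigg|\le C\ell\delta_k,\quad\text{for }\ell\le1/k.
\end{equation}

If $(iii)$ holds, then $\Delta^r_r\le0$ for every $\beta$. So $(i)$ holds with $\ell_\eps:=1/\min\{k:C\delta_k\le\eps\}$. Clearly $(i)$ implies $(ii)$.

\medskip
Assume $(ii)$ and take $\beta_r:=a^\star_r(\Theta^r_r)$, so that $0\le\Delta^r_r\le C$. By \eqref{eq:gain3}, $k\,\E_t\big[\int_t^{t+1/k}\Delta^r_r\d r\big]\to0$ almost surely. By bounded convergence, $k\int_t^{t+1/k}\E[\Delta^r_r]\d r\to0$ for every $t<T$. Lebesgue's differentiation theorem gives $\Delta^r_r=0$, $\d r\otimes\d\P$--a.e. Since the maximiser is unique, $(iii)$ follows.
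\end{proof}

Uniformity and uniqueness of equilibria require more, as Section \ref{sec:examples} will show.

\begin{assumption}\label{ass:extra}
One of the following holds:
\begin{enumerate}
\item $Dh$ does not depend on $(\theta,a)$;
\item $Dh$ is uniformly Lipschitz-continuous in $(\theta,a)$, and $\partial_s\UA$ and $\partial_sh$ are bounded.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:unique}
Under {\rm Assumption \ref{ass:extra}}, every equilibrium is uniform, and each contract has at most one equilibrium.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item The first alternative is the case where the generator of \eqref{eq:der} is globally Lipschitz-continuous in $(\Theta,\partial\Theta,\alpha)$.
\item The proof, given in {\rm Appendix \ref{app:unique}}, uses the boundedness in the second alternative only through the estimate \eqref{eq:bmo}. When $Dh$ is Lipschitz-continuous, the conclusion therefore holds for any individual contract that has an equilibrium satisfying \eqref{eq:bmo}.
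\end{enumerate}
\end{remark}

\subsection{The family of restricted contracts}

Let $\Ic$ be the set of $C^1$ functions $s\longmapsto y^s_0$ on $[0,T]$ with $y^0_0\ge R_0$.

\begin{definition}[{\cite[Definition 3.5]{hp}}]\label{def:restricted}
For $(y_0,\pi)\in\Ic\times\Pi$, let $\Hc^{2,2}(y_0,\pi)$ be the set of $C^1$ maps $s\longmapsto Z^s\in\H^2$ with the following property. The equation
\begin{equation}\label{eq:fsvie}
Y^s_t=y^s_0-\int_0^th_r\big(s,\Theta^s_r,a^\star_r(\Theta^r_r)\big)\d r+\int_0^tZ^s_r\cdot\d X_r,\quad(s,t)\in[0,T]^2,
\end{equation}
has a solution such that $s\longmapsto Y^s\in\S^2$ is continuous, and
\begin{equation}\label{eq:target}
\UA^{(-1)}(s,Y^s_T)=\UA^{(-1)}(u,Y^u_T),\quad\P\text{\rm--a.s., for all }(s,u)\in[0,T]^2.
\end{equation}
We then call $(y_0,Z,\pi)$ a \emph{control}, and set
\[
\Cc^{y_0,Z,\pi}:=\big(\pi,\UA^{(-1)}(T,Y^T_T)\big),\qquad\alpha^{y_0,Z,\pi}_r:=a^\star_r(\Theta^r_r).
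\]
The set of all $\Cc^{y_0,Z,\pi}$ is denoted by $\overline\Cf$.
\end{definition}

This is unambiguous. If $Y$ and $Y'$ both solve \eqref{eq:fsvie}, the bounded function $m(t):=\sup_s\E\big[|Y^s_t-Y'^s_t|^2\big]$ satisfies $m(t)\le C\int_0^tm(r)\d r$, and hence vanishes.

\begin{theorem}\label{thm:main}
Let {\rm Assumptions \ref{ass:data}} and {\rm\ref{ass:max}} hold.
\begin{enumerate}
\item The map $(y_0,Z,\pi)\longmapsto(\Cc^{y_0,Z,\pi},\alpha^{y_0,Z,\pi})$ is a bijection from the set of controls onto the set of pairs formed by a contract and one of its acceptable equilibria. Moreover,
\[
\VA_0\big(\Cc^{y_0,Z,\pi},\alpha^{y_0,Z,\pi}\big)=y^0_0,\qquad\overline\Cf=\Cf\supseteq\Cf_{\rm u}.
\]
\item The principal's value satisfies
\[
\VP_{\rm u}\le\VP=\sup_{y_0\in\Ic}\underline V(y_0),\quad\text{where}\quad\underline V(y_0):=\sup_{\pi\in\Pi}\;\sup_{Z\in\Hc^{2,2}(y_0,\pi)}\mathrm{J}\big(\Cc^{y_0,Z,\pi},\alpha^{y_0,Z,\pi}\big).
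\]
\item If {\rm Assumption \ref{ass:extra}} also holds, then $\Ec(\Cc^{y_0,Z,\pi})=\{\alpha^{y_0,Z,\pi}\}$ for every control, and this equilibrium is uniform. Consequently, $\overline\Cf=\Cf_{\rm u}$ and $\VP_{\rm u}=\sup_{y_0\in\Ic}\underline V(y_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(y_0,Z,\pi)$ be a control, and write $\Cc=(\pi,\xi)$ and $\alpha$ for its image. With this $\alpha$ held fixed, \eqref{eq:fsvie} is \eqref{eq:dyn}, and \eqref{eq:target} says that $Y^s_T=\UA(s,\xi)$ for every $s$. Since $(y^s_0,Z^s)$ is $C^1$ in $s$, Lemma \ref{lem:reg} shows that $\xi\in\Xi$. Thus $\Cc$ is a contract, and $(Y^s,Z^s)_{s\in[0,T]}$ is the reward family of $(\Cc,\alpha)$. It follows that $\VA_0(\Cc,\alpha)=y^0_0\ge R_0$ and, by Proposition \ref{prop:char}, that $\alpha\in\Ec(\Cc)$. The control can be recovered from the reward family, so the map is injective.

\medskip
Conversely, let $\alpha$ be an acceptable equilibrium for $\Cc=(\pi,\xi)$. Take its reward family and set $y^s_0:=Y^s_0$. By Lemma \ref{lem:reg}, $(Y^s,Z^s)$ is $C^1$ in $s$, and so $y_0\in\Ic$. By Proposition \ref{prop:char}, $\alpha_r=a^\star_r(\Theta^r_r)$, so \eqref{eq:dyn} is \eqref{eq:fsvie}. The terminal condition gives \eqref{eq:target}. Hence $(y_0,Z,\pi)$ is a control with image $(\Cc,\alpha)$. This proves $(i)$.

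\medskip
By $(i)$, $\VP$ and $\sup_{y_0}\underline V(y_0)$ are suprema of $\mathrm{J}$ over the same pairs, and $\VP_{\rm u}$ is a supremum over some of them. This gives $(ii)$. Part $(iii)$ follows from $(i)$, $(ii)$ and Proposition \ref{prop:unique}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The conclusion of $(iii)$, together with the formula for $\VA_0$, is {\rm\cite[Theorem 3.9]{hp}}. We have adjusted three notations. The $\H^2$ norm involves $\sigma^\top Z$, in line with the Lipschitz condition. The running reward in $\underline V$ is the one that appears in $\mathrm{J}$. The dependence of the constraint \eqref{eq:target} on $(y_0,\pi)$ is displayed.
\item We do not claim that {\rm Assumption \ref{ass:extra}} is sharp. We also leave open whether $\VP$ can decrease when the principal is confined to contracts for which $\Ec(\Cc)$ is a singleton.
\end{enumerate}
\end{remark}

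\section{The second-best problem: counterexamples}\label{sec:examples}

In both examples, $X$ is a standard Brownian motion started at $0$, $R_0=0$, $a_0=0$, and $h$ does not depend on the running payment.

\subsection{Agent with no uniform equilibrium}

The proof of the verification theorem \cite[Theorem B.6]{hp} bounds a remainder in $\Lc^2$, whereas uniformity calls for a deterministic bound. This gap cannot be closed.

\medskip
Take $n=1$, $T=2$, $\UA(s,\mathrm{x})=\mathrm{x}$ and $\UP=u^{\rm p}=0$. Let $A$ be the closed unit disc of $\R^2$, and set $e(y):=(\cos y,\sin y)$, $N:=X_1$, and
\[
h_r(s,y,a):=\begin{cases}-|a|^2,&r\le1,\\ a\cdot e(y)+sN-\cos\big((r-s)(2-r)N\big),&r>1.\end{cases}
\]
Assumptions \ref{ass:data} and \ref{ass:max} hold, with $a^\star_r(y)=e(y)\1_{\{r>1\}}$. Every real predictable process belongs to $\Pi$.

\begin{proposition}\label{prop:ex1}
In this model $\overline\Cf\ne\emptyset=\Cf_{\rm u}$. Hence $\sup_{y_0}\underline V(y_0)=0$, while $\VP_{\rm u}=-\infty$.
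\end{proposition}

\begin{proof}
Take $y_0=0$, $\pi=0$ and $Z^s_r=s\1_{\{r\le1\}}$. Then \eqref{eq:fsvie} is solved by $Y^s_t=sX_t$ for $t\le1$, and $Y^s_t=sN(2-t)$ for $t>1$. Since $Y^s_2=0$, this is a control.

\medskip
Now let $\alpha$ be an equilibrium for an arbitrary contract. Let $\ell\in(0,1)$ and $t:=2-\ell$. On $[t,2]$ we have $|h-sN|\le2$, so
\[
\big|Y^s_r-\E_r[\xi]-sN(2-r)\big|\le2\ell,\quad\text{and thus}\quad\big|Y^r_r-Y^t_r-(r-t)(2-r)N\big|\le4\ell.
\]
By Proposition \ref{prop:char}, $\alpha_r=e(Y^r_r)$ on this interval. For $\beta_r:=e(Y^t_r)$ we get $\Delta^t_r=1-\cos(Y^r_r-Y^t_r)$. Then \eqref{eq:gain1} and the substitution $r=t+v\ell$ give
\[
\G_{t,\ell}(\beta,\alpha)\ge\ell\int_0^1\Big(1-\cos\big(v(1-v)N\ell^2\big)\Big)\d v-C\ell^{3/2}.
\]
The event $\{1\le N\ell^2\le2\}$ has positive probability for every $\ell$. On it, the integral is at least $c:=\int_0^1\big(1-\cos(v(1-v))\big)\d v>0$. No deterministic $\ell_\eps$ exists for $\eps=c/2$.
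\end{proof}

\subsection{Agent with two equilibria}

The proof of \cite[Theorem 3.9]{hp} exhibits one solution of the system describing equilibria, and concludes that the equilibrium is unique. Under Assumptions \ref{ass:data} and \ref{ass:max} alone, there may be a second one.

\begin{proposition}\label{prop:ex2}
There are data satisfying {\rm Assumptions \ref{ass:data}} and {\rm\ref{ass:max}}, and a contract in $\overline\Cf$, with two distinct acceptable uniform equilibria.
\end{proposition}

The construction is given in Appendix \ref{app:ex}. It uses a sequence of intervals accumulating at $T$. Effort on each interval creates exactly the incentive needed for effort on the preceding one. The agent may then work on all of them, or on none.

\appendix
\section*{Appendix}

\section{On the dependence on the reference date}\label{app:reg}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $\Lambda$ be either of the bounded linear maps $(Y,Z)\longmapsto Y_T$ and $(Y,Z)\longmapsto(Y_0,Z)$ on $\S^2\times\H^2$. For either choice, a pair $\Phi=(Y,Z)$ as in \eqref{eq:back}--\eqref{eq:forw} satisfies
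\begin{equation}\label{eq:both}
\|\Phi\|_{\S^2\times\H^2}\le C\big(\|\Lambda\Phi\|+\|f\|_{\L^2}\big).
\end{equation}
Set $\Phi^s:=(Y^s,Z^s)$ and assume that $s\longmapsto\Lambda\Phi^s$ is $C^1$. It suffices to show that $s\longmapsto\Phi^s$ is $C^1$ and that \eqref{eq:der} holds.

\medskip
The map $\psi(s,\Theta):=\partial_sh_\cdot(s,\Theta_\cdot,\alpha_\cdot)$ is continuous from $[0,T]\times\L^2$ to $\L^2$. Indeed, it is Lipschitz-continuous in $\Theta$. As for $s$, the process $\partial_sh_\cdot(s,0,a_0)$ is continuous in $\L^2$ since $\pi\in\Pi$, and $\psi(s,\Theta)-\partial_sh_\cdot(s,0,a_0)$ is pointwise continuous and dominated by $C(1+|\Theta|)$. Applying \eqref{eq:both} to $\Phi^u-\Phi^s$, with $f=\big|\int_s^u\psi(v,\Theta^s)\d v\big|$, shows that $s\longmapsto\Phi^s$ is continuous.

\medskip
For $u\ne s$, the quotient $Q^{s,u}:=(\Phi^u-\Phi^s)/(u-s)$ solves the linear equation with generator $\theta\longmapsto f^{s,u}_r+\mu^{s,u}_r\cdot\theta$, where
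\[
(f^{s,u}_r,\mu^{s,u}_r):=\int_0^1(\partial_sh_r,Dh_r)\big(s+v(u-s),\Theta^s_r+v(\Theta^u_r-\Theta^s_r),\alpha_r\big)\d v.
\]
Let $(s,u)\to(s_0,s_0)$. By the preceding paragraph, $f^{s,u}\to f^{s_0,s_0}$ in $\L^2$. Since $Dh$ is bounded and continuous in $(s,\theta)$, also $\mu^{s,u}\to\mu^{s_0,s_0}$ boundedly and in measure.

\medskip
Let $Q$ solve \eqref{eq:der} at $s_0$, with $\Lambda Q$ equal to the derivative of $\Lambda\Phi^s$ at $s_0$. This is a linear backward or forward equation, according to the choice of $\Lambda$. Let $\vartheta$ be the process $\Theta$ attached to $Q$. By \eqref{eq:both} and dominated convergence,
\[
\|Q^{s,u}-Q\|_{\S^2\times\H^2}\le C\big(\|\Lambda Q^{s,u}-\Lambda Q\|+\|f^{s,u}-f^{s_0,s_0}\|_{\L^2}+\|(\mu^{s,u}-\mu^{s_0,s_0})\cdot\vartheta\|_{\L^2}\big)\longrightarrow0.
\]
Taking $s=s_0$ gives differentiability. Letting first $u\to s$ gives continuity of the derivative.
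\end{proof}

\section{On uniformity and uniqueness of equilibria}\label{app:unique}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $\alpha\in\Ec(\Cc)$, so that $\Delta^r_r\le0$ for every $\beta$.

\medskip
Under the first alternative, $h_r(s,\theta,a)-h_r(s,\theta,a')$ does not depend on $\theta$. Neither then does $a^\star$, and uniqueness follows from Proposition \ref{prop:char}. The last term of \eqref{eq:shift} can be omitted, so \eqref{eq:gain1} gives $\G_{t,\ell}(\beta,\alpha)\le C\ell^{3/2}$. We now assume the second alternative.

\medskip
\textbf{Step 1: uniformity.} Applying \eqref{eq:back} to \eqref{eq:der}, whose terminal value $\partial_s\UA(s,\xi)$ is bounded, gives
\begin{equation}\label{eq:bmo}
\E_t\bigg[\int_t^T|\partial\Theta^s_r|^2\d r\bigg]\le C,\quad(s,t)\in[0,T]^2.
\end{equation}
The last term of \eqref{eq:gain2} is thus at most $C\ell^{3/2}$, and again $\G_{t,\ell}(\beta,\alpha)\le C\ell^{3/2}$.

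\medskip
\textbf{Step 2: a product estimate.} For $\kappa:=1+|\partial\Theta^s|$ and non-negative $\phi\in\L^2$, we claim that
\begin{equation}\label{eq:feff}
\bigg\|\int_0^T\kappa_r\phi_r\d r\bigg\|_{\Lc^2}\le C\|\phi\|_{\L^2}.
\end{equation}
This is a classical consequence of the BMO bound \eqref{eq:bmo}, see \cite{dt}. To check it, take a non-negative $\zeta\in\Lc^2$, and let $M$ be the running maximum of $\E_r[\zeta]$, with $M_{0-}:=0$. Then $\E\big[\zeta\int_0^T\kappa_r\phi_r\d r\big]\le\|M\kappa\|_{\L^2}\|\phi\|_{\L^2}$. By Fubini's theorem, optional projection and Doob's inequality,
\[
\|M\kappa\|^2_{\L^2}=\E\bigg[\int_{[0,T]}\E_v\bigg[\int_v^T\kappa_r^2\d r\bigg]\d(M_v^2)\bigg]\le C\,\E[M_T^2]\le C\|\zeta\|^2_{\Lc^2}.
\]

\textbf{Step 3: uniqueness.} Let $\alpha'$ be another equilibrium, with reward family $(Y'^s,Z'^s)_{s\in[0,T]}$. Suppose that $\alpha=\alpha'$ after time $t+\ell$, which is vacuous when $t+\ell=T$. The two families and their derivatives then agree after $t+\ell$. Let $\|\cdot\|$ be the norm of $L^2([t,t+\ell]\times\Omega)$, and set $m:=\|\alpha-\alpha'\|$.

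\medskip
By \eqref{eq:back}, $\|\Theta^s-\Theta'^s\|\le C\sqrt\ell\,m$ for every $s$. The generators of the two equations \eqref{eq:der} differ by at most
\[
L|\partial\Theta^s-\partial\Theta'^s|+C\kappa\big(|\Theta^s-\Theta'^s|+|\alpha-\alpha'|\big).
\]
Hence \eqref{eq:back} and \eqref{eq:feff} give $\|\partial\Theta^s-\partial\Theta'^s\|\le Cm$. Finally, Proposition \ref{prop:char}, the Lipschitz continuity of $a^\star$, and \eqref{eq:diag} yield
\[
m\le C\|\Theta^t-\Theta'^t\|+C\int_t^{t+\ell}\|\partial\Theta^u-\partial\Theta'^u\|\,\d u\le C(\sqrt\ell+\ell)\,m.
\]
So $m=0$ once $\ell$ is below a constant independent of $t$. Finitely many backward steps give $\alpha=\alpha'$.
\end{proof}

\section{Proof of Proposition \ref{prop:ex2}}\label{app:ex}

Take $T=1$, $X=(W,W')$ two-dimensional, $A=[0,1]$, $\UA(s,\mathrm{x})=(1+s)\mathrm{x}$, and $\Cc=(0,W'_1)$. We construct $h$ and a non-zero action $\gamma$ such that both $0$ and $\gamma$ are uniform equilibria.

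\medskip
\textbf{Step 1: the second action.} For $k\ge1$, set
\[
\ell_k:=4^{-k},\qquad\eta_k:=\ell_k^4,\qquad J_k:=(1-2\ell_k,1-\ell_k].
\]
Let $N_k$ be the closed $3\eta_k$-neighbourhood of $J_k$. The $N_k$ are disjoint subsets of $(0,1)$, and $N_k$ lies at distance at least $\ell_k/4$ to the left of $J_{k+1}$. Cut $J_k$ into cells $c=(u_c,u_c+\eta_k]$, and define
\[
\tau_c:=\inf\big\{r\ge u_c:|W_r-W_{u_c}|\ge2\sqrt{\eta_k}\big\}\wedge(u_c+\eta_k),\qquad\gamma_r:=\eta_k\1_{\{r\le\tau_c\}}\text{ for }r\in c.
\]
Set $\gamma:=0$ outside $\bigcup_kJ_k$. By Doob's inequality, $\P[\tau_c=u_c+\eta_k]\ge3/4$. Therefore
\[
w_k:=\eta_k\Big/\E\bigg[\int_{J_{k+1}}\gamma_r\d r\bigg]\le C/\ell_k.
\]

\textbf{Step 2: the generator.} Fix a smooth $\chi:\R\longrightarrow[0,1]$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. For $s\in\R$, let
\[
K_k(s):=\sum_{c\subseteq J_k}\chi\Big(\frac{s-u_c}{\eta_k}\Big)(W_{\tau_c}-W_{u_c}).
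\]
This function vanishes outside $N_k$. At most six terms are non-zero at any $s$, so $|K_k|\le C\ell_k^2$ and $|K_k'|\le C\ell_k^{-2}$. Choose a smooth $\varphi_k$ with values in $[0,1]$, equal to $1$ on $N_k$ and to $0$ on $J_{k+1}$, with $|\varphi_k'|\le C/\ell_k$. With $\varrho(x):=\sqrt{1+x^2}-1$, we define $h:=h^1+h^2$, where
\begin{align*}
h^1_r(s,z,a)&:=-\eta_k\,\chi\big(3(s-r)/\eta_k\big)\,\varrho(a-z_1)&&\text{if }r\in J_k,&&\text{and }h^1_r:=-a\text{ otherwise},\\
h^2_r(s,z,a)&:=w_k\,\varphi_k(s)\,K_k(z_2-1)\,(a\wedge\eta_{k+1})&&\text{if }r\in J_{k+1},&&\text{and }h^2_r:=0\text{ otherwise}.
\end{align*}

This generator is progressively measurable, smooth in $(s,z)$, and zero at $(z,a)=(0,0)$. Both $h^1$ and $\partial_sh^1$ are uniformly Lipschitz-continuous in $(z,a)$. The same holds for $h^2$, because $w_k(1+|\varphi_k'|)\le C\ell_k^{-2}$, while $K_k(z_2-1)(a\wedge\eta_{k+1})$ has Lipschitz constant at most $C\ell_k^2$.

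\medskip
At $s=r$, the term $h^2$ vanishes. The unique maximiser is thus the projection of $z_1$ onto $[0,1]$ when $r\in\bigcup_kJ_k$, and $0$ otherwise. Hence Assumptions \ref{ass:data} and \ref{ass:max} hold, and $\Cc$ is a contract.

\medskip
\textbf{Step 3: the reward families.} For the action $0$, the reward family is $Y^s_t=(1+s)W'_t$, $Z^s=(0,1+s)$, and $h^1$ vanishes along it. For $\gamma$, we claim that it is given by
\[
Y^s_t=(1+s)W'_t+\E_t\bigg[\int_t^1F_r(s)\d r\bigg],\qquad F_r(s):=\sum_{k\ge1}w_kK_k(s)\gamma_r\1_{J_{k+1}}(r).
\]
Let $Z^s$ be the martingale integrand of this process. As $F$ depends only on $W$, its second component is $1+s$. Since $\varphi_kK_k=K_k$, it follows that $h^2_r(s,Z^s_r,\gamma_r)=F_r(s)$. It remains to check that $h^1_r(s,Z^s_r,\gamma_r)=0$.

\medskip
This is clear unless $r$ belongs to a cell $c\subseteq J_k$ and $|s-r|<\eta_k$. In that case $s\in N_k$, so only the $k$-th term of $F(s)$ is present. The variable $\int_{J_{k+1}}\gamma_v\d v$ is independent of $\Fc_{1-\ell_k}$. By the choice of $w_k$,
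\[
\E_t\bigg[\int_0^1F_v(s)\d v\bigg]=\eta_k\,\E_t[K_k(s)],\quad t\le1-\ell_k.
\]
The first component of $Z^s_r$ is therefore $\chi\big((s-u_c)/\eta_k\big)\gamma_r$. This equals $\gamma_r$, because $|s-u_c|\le2\eta_k$. So $h^1$ vanishes, and the claim is proved.

\medskip
\textbf{Step 4: conclusion.} Let $\alpha\in\{0,\gamma\}$, and let $\beta\in\Ac$ be arbitrary. The term $h^1$ is non-positive and vanishes along the reward family of $\alpha$. Hence
\[
\Delta^t_r\le2\sup_{a\in A}\big|h^2_r(t,Z^t_r,a)\big|.
\]
The right-hand side is zero unless $t\in N_k$ and $r\in J_{k+1}$ for some $k$. In that case it is at most $C\ell_k$, and $\ell_k\le4(r-t)$. Thus $\Delta^t_r\le C(r-t)$ for $r\ge t$, and \eqref{eq:gain1} gives $\G_{t,\ell}(\beta,\alpha)\le C\ell^{3/2}$.

\medskip
Both actions are therefore uniform equilibria. Since $F(0)=0$, both have initial value $0=R_0$. By Theorem \ref{thm:main}$(i)$, $\Cc\in\overline\Cf$. \qed

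\end{document}
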